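\documentclass{amsart}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{On the distance to embeddings in the plane and planarity of tree-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57Q35; Secondary 54C25, 54F15, 05C10}
\keywords{approximability by embeddings, van Kampen obstruction, deleted product,
weakly simple curve, tree-like continuum, configuration space}

\begin{abstract}
The van Kampen obstruction decides whether a polygonal line $\varphi:I\to\R^2$ is approximable by embeddings. We determine how well it measures the distance $a(\varphi)$ from $\varphi$ to embeddings. Let $b(\varphi)$ be the least scale at which the obstruction vanishes.

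{\bf Theorem.} {\it The supremum of $a(\varphi)/b(\varphi)$ over polygonal lines with $n$ edges and $a(\varphi)>0$ has order $n$.}

This gives a negative answer to a question of H.~Edelsbrunner and A.~Skopenkov. The same construction yields a non-planar tree-like continuum which has a continuous family of $\varepsilon$-maps to the plane with $\varepsilon\to0$. Thus for tree-like continua neither the deleted product nor equivariant maps of higher configuration spaces detect planarity. We also disprove a conjecture of M.~Skopenkov on pairs of disjoint arcs of a path.
\end{abstract}
\maketitle

\section{Introduction}

Let $\varphi:K\to\R^2$ be a map of a finite graph. Denote by $a(\varphi)$ the infimum of the uniform distances from $\varphi$ to embeddings $K\to\R^2$. The map is {\it approximable by embeddings} if $a(\varphi)=0$. Our main case is a {\it polygonal line with $n$ edges}, that is, a map of $I=[0,1]$ which is linear on each of $n$ consecutive subintervals.

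The standard lower bound for $a(\varphi)$ comes from the {\it deleted product} $\widetilde K=\{(x,y)\in K\times K:x\ne y\}$. A map $F:\widetilde K\to S^1$ is {\it equivariant} if $F(y,x)=-F(x,y)$. For $\varphi x\ne\varphi y$ put
$$\widetilde\varphi(x,y)=\frac{\varphi x-\varphi y}{|\varphi x-\varphi y|}.$$
Following \cite[\S3.5]{Sk18}, denote by $b(\varphi)$ the infimum of those $\beta\ge0$ for which some equivariant map $\widetilde K\to S^1$ is equivariantly homotopic to $\widetilde\varphi$ on the set $\{(x,y):|\varphi x-\varphi y|>\beta\}$. The obstruction to the existence of such a map is the van Kampen (or Hanani--Tutte) obstruction. The linear homotopy from $\varphi$ to a nearby embedding shows that $b(\varphi)\le2a(\varphi)$.

For paths there is no other obstruction to the equality $a(\varphi)=0$. M.~Skopenkov deduced this from a criterion of Minc \cite{Mi}.

\begin{theorem}[{\cite[Corollary 1.4.D]{Sk03}}]\label{minc}
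A PL map $\varphi:I\to\R^2$ is approximable by embeddings if and only if some map $\widetilde I\to S^1$ is homotopic to $\widetilde\varphi$ on the set $\{(x,y):\varphi x\ne\varphi y\}$.
\end{theorem}

Fulek and Kyn\v cl \cite{FK} extended completeness of the van Kampen obstruction to simplicial maps of trees, as conjectured in \cite{RS}. There is also a fast algorithm deciding whether $a(\varphi)=0$ for a simplicial map of any graph \cite{AFT}. These results do not estimate $a(\varphi)$ when it is positive. Edelsbrunner asked for such an estimate. A.~Skopenkov, after a discussion with him, asked whether $a(\varphi)\le Cb(\varphi)$ for all polygonal lines, with $C$ independent of the number of edges \cite[\S3.5]{Sk18}. We show that the answer is negative and find the exact order of the best constant.

\begin{theorem}\label{main}
U) Each polygonal line $\varphi:I\to\R^2$ with $n$ edges satisfies
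$$a(\varphi)\le10^4\,n\,b(\varphi).$$

L) For each $n\ge13$ there is a polygonal line $\varphi:I\to\R^2$ with $n$ edges such that
$$a(\varphi)\ge1\qquad\text{and}\qquad b(\varphi)\le200/n.$$
\end{theorem}

The line in \ref{main}.L is a {\it staircase} of hooks. In any nearby embedding each hook has to pass over the next one, although the next one is slightly taller. For two consecutive hooks the resulting error is small, and two other hooks, taken alone, do not interfere at all. So an obstruction built from pairs of points sees only a small error. In an embedding, however, passing over is transitive, and the errors add up.

Approximability by embeddings was introduced in order to study planarity of compacta \cite{Si,RS}, and the staircase has a consequence for that problem. An {\it $\varepsilon$-map} is a map whose point preimages have diameter less than $\varepsilon$. A continuum is {\it tree-like} if it has an $\varepsilon$-map onto a finite tree for each $\varepsilon>0$. It is not known how to recognize planar continua among tree-like ones; see \cite{AH} for recent progress and for the relation to the plane fixed point problem.

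A planar compactum $X$ has an equivariant map $\widetilde X\to S^1$. Using a theorem of Claytor \cite{Cl}, A.~Skopenkov proved the converse for locally connected continua. He also showed that the converse fails for the $3$-adic solenoid \cite{Sk98}. That failure is caused by windings of circles. The results of \cite{Sk03,FK} say that nothing of this kind happens for a single simplicial map of a tree. In higher dimensions Melikhov and Shchepin proved that an $m$-dimensional compactum, $m>3$, embeds in $\R^{2m}$ if and only if it has a continuous family of $\varepsilon$-maps to $\R^{2m}$ with $\varepsilon\to0$ \cite[Corollary 2.9]{MS}. In the plane even this condition is insufficient.

\begin{theorem}\label{cont}
There is a tree-like continuum $X$ such that

N) $X$ does not embed in $\R^2$;

H) there is a homotopy $f_t:X\to\R^2$, $t\in[1,\infty)$, such that for each $\varepsilon>0$ all $f_t$ with $t$ large enough are $\varepsilon$-maps.

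The continuum $X$ is a compactification of a locally finite tree whose remainder is a triod.
\end{theorem}

Denote by $C_k(X)$ the space of ordered $k$-tuples of distinct points of $X$.

\begin{corollary}\label{conf}
There is a non-planar tree-like continuum $X$ which has an equivariant map $\widetilde X\to S^1$ and, for each $k$, a map $C_k(X)\to C_k(\R^2)$ commuting with permutations of the points.
\end{corollary}

We believe that the existence of a non-planar tree-like continuum with an equivariant map $\widetilde X\to S^1$ was first conjectured by A.~Skopenkov, cf.\ \cite{Sk98}, \cite[\S5]{Sk08}.

Finally we consider one more test involving pairs. Two paths in the plane are {\it disjoinable} if they can be approximated arbitrarily closely by paths with disjoint images. It was conjectured in \cite[Conjecture 1.7]{Sk03}, see also \cite[Problem 1.6]{Sk18}, that a PL path is approximable by embeddings provided its restrictions to any two disjoint arcs are disjoinable. This is false.

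\begin{example}\label{pairs}
There is a PL path $\varphi:I\to\R^2$ which is not approximable by embeddings, although $\varphi|_{I_1}$ and $\varphi|_{I_2}$ are disjoinable for any disjoint arcs $I_1,I_2\subset I$.
\end{example}

We prove \ref{main}.L, \ref{cont} and \ref{conf} in \S2, and \ref{main}.U in \S3. In \S4 we construct Example~\ref{pairs} and discuss maps of trees. We leave the following questions open.

\begin{problem}
Can $a(\varphi)$ be computed up to a constant factor in polynomial time for polygonal lines?
\end{problem}

\begin{problem}
Is an {\it arcwise connected} tree-like continuum $X$ planar if there is an equivariant map $\widetilde X\to S^1$?
\end{problem}

\section{Proofs}

Theorems \ref{main}.L and \ref{cont} follow from Lemmas \ref{rigid} and \ref{soft} below. Both lemmas concern the following map of a tree.

\begin{definition*}[Definition of the staircase, see Fig.~\ref{fig}]
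Fix an integer $N\ge1$. Put $\delta=6/N$ and $y_j=-20(j+1)$. We define a tree $\Gamma_N$ together with a PL map $\psi:\Gamma_N\to\R^2$. The tree consists of an arc, the {\it spine}, and of $N+2$ disjoint arcs, each attached to the spine by one end.
\begin{itemize}
\item The spine is mapped linearly onto the segment from $(-10,20)$ to $(-10,y_N-50)$.
\item The {\it guard} $W$ is attached at the point $O$ lying over $(-10,-10)$. It runs along the polygonal line
$$(-10,-10),\quad(-11,-10),\quad(-11,y_N-40).$$
\item For $j=0,\dots,N$ the {\it hook} $H_j$ is attached at the point $A_j$ lying over $(-10,y_j)$. It runs along the polygonal line
$$(-10,y_j),\quad(0,y_j),\quad(0,j\delta),\quad(0,y_j-30).$$
\end{itemize}
Denote by $h:\Gamma_N\to\R$ the second coordinate of $\psi$. Note that $H_j$ ends below the level $y_{j+1}$ but above the level $y_{j+2}$.
\end{definition*}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.5]
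\draw[thick] (0,2.6)--(0,-7.6);
\draw (0,-.7)--(-.7,-.7)--(-.7,-7.1);
\draw (0,-1.5)--(2,-1.5)--(2,1.8)--(4,1.8)--(4,-3.7) node[right]{$H_0$};
\draw (0,-3)--(2.4,-3)--(2.4,1.4)--(3.6,1.4)--(3.6,-5.2) node[right]{$H_1$};
\draw (0,-4.5)--(2.8,-4.5)--(2.8,1)--(3.2,1)--(3.2,-6.7) node[right]{$H_2$};
\node[left] at (-.7,-4) {$W$};
\node[above left] at (0,-.7) {$O$};
\end{tikzpicture}
\caption{An embedding of $\Gamma_2$. The tops of the hooks descend, whereas under $\psi$ they ascend.}
\label{fig}
\end{figure}

By a {\it $\beta$-untangling} of a map $\varphi:K\to\R^2$ we mean a homotopy $g_t$, $t\in I$, from $g_0=\varphi$ to an embedding $g_1$ such that
$$g_tx=g_ty\quad\text{implies}\quad|\varphi x-\varphi y|\le\beta.$$
If a $\beta$-untangling exists, then $b(\varphi)\le\beta$. Indeed, $\widetilde g_1$ is an equivariant map on $\widetilde K$, and $\widetilde g_t$ is the required homotopy.

\begin{lemma}\label{rigid}
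There is no embedding $\Gamma_N\to\R^2$ whose second coordinate differs from $h$ by less than $3$ at each point.
\end{lemma}

\begin{lemma}\label{soft}
The map $\psi$ has a $(24/N)$-untangling $g_t$. It is fixed on the spine and on the guard, it keeps the hooks in the rectangle $[-10,1]\times[y_N-30,7]$, and $g_1H_j=[-10,-9]\times\{y_j\}$ for each $j$.
\end{lemma}

\begin{proof}[Proof of \ref{rigid}]
We use an observation on caps and cups, cf.\ \cite{Fu}. Let $P,Q\subset\R^2$ be PL arcs whose intersection is an arc $\sigma$ interior to both. They {\it cross} if their four branches leaving $\sigma$ alternate around $\sigma$.

\smallskip
$(*)$ {\it If both ends of $P$ are lower than all points of $Q$, and both ends of $Q$ are at least as high as all points of $P$, then $P$ and $Q$ do not cross.}
\smallskip

Indeed, close up $P$ by two vertical segments going down from its ends and a horizontal segment far below. Close up $Q$ in the same way from above. The two closed curves meet only in $\sigma$. If $P$ and $Q$ crossed, a small perturbation would give two closed curves with exactly one common point, where they meet transversally. This is impossible.

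Now suppose that an embedding as in the lemma exists. After a small perturbation it is PL. Identify $\Gamma_N$ with its image, and let {\it height} mean the second coordinate in the plane. Let $m_j$ be the maximal height on $H_j$. Then $|m_j-j\delta|<3$, so $-3<m_j<9$. Let $H_j^+\subset H_j$ be the arc from $A_j$ to a point of height $m_j$. At that point $h>-6$. Hence $h\ge y_j$ on the whole of $H_j^+$.

We claim that $m_{j+1}<m_j$ for each $j<N$. Let $\sigma$ be the arc $OA_j$ of the spine. Let $E$ and $S$ be the parts of the spine from $O$ to the upper end and from $A_j$ to the lower end. Consider two pairs of arcs:
\begin{align*}
P_1&=W\cup\sigma\cup S,& Q_1&=E\cup\sigma\cup H_j^+;\\
P_2&=W\cup\sigma\cup H_j,& Q_2&=E\cup\sigma\cup A_jA_{j+1}\cup H_{j+1}^+.
\end{align*}
Each pair intersects in $\sigma$. Up to reversal, the cyclic order of the four branches around $\sigma$ is either $(E,W,H_j,S)$ or $(E,W,S,H_j)$. In the first case $P_1$ crosses $Q_1$, and in the second case $P_2$ crosses $Q_2$.

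All heights on $P_1$ are less than $-7$, and the ends of $Q_1$ have heights greater than $-3$. All heights on $Q_1$ exceed $y_j-3$, and the ends of $P_1$ have heights less than $y_N-37$. By $(*)$ the first pair does not cross. So the second pair does.

All heights on $Q_2$ exceed $y_{j+1}-3$, and the ends of $P_2$ have heights less than $y_{j+1}-7$. The maximal height on $P_2$ is $m_j$. One end of $Q_2$ has height greater than $17$, and the other has height $m_{j+1}$. So by $(*)$ we must have $m_{j+1}<m_j$, as claimed.

Since $N\delta=6$, we obtain $3<m_N<m_0<3$, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{soft}]
We remove the hooks one by one, in the order $j=N,N-1,\dots,0$. Before step $j$ the current map equals $\psi$ outside $H_{j+1},\dots,H_N$, and it embeds each $H_i$ with $i>j$ onto the {\it stub} $[-10,-9]\times\{y_i\}$. Put $\varepsilon=\min\{\delta,1\}/10$. Step $j$ consists of three moves.

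1) Move $H_j$ by a linear homotopy onto the polygonal line
$$(-10,y_j),\quad(2\varepsilon,y_j),\quad(2\varepsilon,j\delta),\quad(3\varepsilon,j\delta),\quad(3\varepsilon,y_j-30).$$
If $j>0$, at the same time move $H_{j-1}$ by a linear homotopy onto the polygonal line
$$(-10,y_{j-1}),\quad(\varepsilon,y_{j-1}),\quad(\varepsilon,j\delta+\varepsilon),\quad(4\varepsilon,j\delta+\varepsilon),\quad(4\varepsilon,y_{j-1}-30).$$
Parametrize these lines injectively, so that each point moves by at most $2\delta$ and the points with first coordinate at most $-1$ do not move.

Now $H_j$ is embedded, and its image meets the image of the rest of the tree only at the image of $A_j$. Indeed, it misses the stubs and the guard, and $H_{j-1}$ passes over it. The hooks $H_i$ with $i\le j-2$ lie in the set $(-\infty,0]\times[y_j+10,\infty)$, which $H_j$ does not enter.

2) Shrink $H_j$ along its own image, through embeddings fixing $A_j$, onto its stub. This creates no double points.

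3) If $j>0$, return $H_{j-1}$ to its position under $\psi$ by the linear homotopy.

In moves 1) and 3) all moving points have first coordinate at least $-1$, so they do not meet the stubs. Thus at each moment any point involved in a self-intersection is within $2\delta$ of its position under $\psi$. So we have constructed a $4\delta$-untangling, and $4\delta=24/N$. The other assertions are clear from the construction.
\end{proof}

\begin{proof}[Proof of \ref{main}.L]
Let $\pi:I\to\Gamma_N$ be the path which starts at $A_0$, runs along $H_0$ to its end and back, goes along the spine to $A_1$, runs along $H_1$ and back, and so on up to $H_N$. Then $\varphi=\psi\pi$ is a polygonal line with $7N+6$ edges.

Take $g_t$ from Lemma~\ref{soft}. The second coordinate of $g_1\pi$ is non-increasing. So the map $x\mapsto g_1\pi x-(0,tx)$ is an embedding for each $t>0$. The homotopy $g_t\pi$ followed by this one is a $(24/N)$-untangling of $\varphi$. Hence $b(\varphi)\le24/N$.

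Let us show that $a(\varphi)\ge3$. Suppose that $f$ is an embedding at distance less than $3$ from $\varphi$. Let $\ell$ be the line $\{-5\}\times\R$. For each $j$ consider the arc traced by $f$ during the first passage along $H_j$. It starts to the left of $\ell$, and its part corresponding to the two vertical edges of $H_j$ lies to the right of $\ell$. Delete everything before its last point on $\ell$. This point corresponds to an interior point of the horizontal edge of $H_j$, so its height differs from $y_j$ by less than $3$.

We obtain $N+1$ disjoint arcs which start on $\ell$ and otherwise lie to the right of $\ell$. Map the hooks onto these arcs, changing the parametrization only on the horizontal edges, where $h$ is constant. Map the spine into $\ell$ as follows: each $A_j$ goes to the starting point of the $j$-th arc, the point $O$ and the two ends go to the heights given by $h$, and the map is linear in between. Draw the guard to the left of $\ell$ with heights given by $h$. The resulting embedding of $\Gamma_N$ contradicts Lemma~\ref{rigid}.

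Given $n\ge13$, take $N=\lfloor(n-6)/7\rfloor$. Then $7N+6\le n\le19N$. Subdivide $\varphi$ so that it has $n$ edges. We have $a(\varphi/3)\ge1$ and $b(\varphi/3)\le8/N\le152/n$.
\end{proof}

The staircases become longer as $N$ grows. In order to place all of them in one tree-like continuum we wind them around a triod.

Let $T\subset\R^2$ be the union of three unit segments with a common end. Let $\gamma:\R\to T$ be the walk around $T$ with unit speed. It has period $6$, passes the center at even times and passes the three ends in turn at odd times. If $\gamma s=\gamma s'$, then $s-s'$ is within distance $2$ of $6\Z$. Hence
\begin{equation}\label{gap}
\min_{s\in\R}|\gamma(s+3)-\gamma(s)|>0.
\end{equation}
Cutting the plane along $T$, we get a proper map
$$p:(\R/6\Z)\times[0,\infty)\to\R^2,\qquad p(s,0)=\gamma s,$$
which maps $(\R/6\Z)\times(0,\infty)$ homeomorphically onto $\R^2-T$.

\begin{definition*}[Definition of $X$]
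For each $N\ge1$ identify the upper end of the spine of $\Gamma_N$ with the lower end of the spine of $\Gamma_{N+1}$. We get a locally finite tree $\Gamma$. Translate the maps $\psi$ vertically so that they fit together into a proper map
$$\psi:\Gamma\to[-11,1]\times[0,\infty).$$
Its second coordinate is again denoted by $h$. Let $\Gamma\cup\{\infty\}$ be the one-point compactification, with some metric. Put
$$X=\{(\gamma hx,x):x\in\Gamma\}\,\cup\,\bigl(T\times\{\infty\}\bigr)\ \subset\ T\times(\Gamma\cup\{\infty\}).$$
We identify the two parts of $X$ with $\Gamma$ and $T$.
\end{definition*}

\begin{proof}[Proof of \ref{cont}]
The set $X$ is the closure of its connected subset $\Gamma$, so it is a continuum. Let $v$ be the upper end of the spine of $\Gamma_N$. Attach $\Gamma_1\cup\dots\cup\Gamma_N$ to $T$ by identifying $v$ with $\gamma hv$. Map $X$ onto this finite tree by the identity on $T\cup\Gamma_1\cup\dots\cup\Gamma_N$ and by $\gamma h$ on the rest of $\Gamma$. This map is continuous, and the diameters of its point preimages tend to $0$ uniformly as $N\to\infty$. So $X$ is tree-like.

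N) Suppose that $e:X\to\R^2$ is an embedding. By the Schoenflies theorem any embedding of $T$ in the plane extends to a homeomorphism of the plane. So we may assume that $e|_T$ is the inclusion. Then $e\Gamma\subset\R^2-T$. Since $\Gamma$ is a tree, $e|_\Gamma$ lifts to the universal covering of $\R^2-T$. That is, there is a continuous injective map
$$(s,r):\Gamma\to\R\times(0,\infty)\qquad\text{such that}\qquad ex=p(s(x),r(x)).$$
Let $x\to\infty$ in $\Gamma$. By uniform continuity of $e$ we have $|ex-\gamma hx|\to0$. Hence $r(x)\to0$, and therefore $|\gamma s(x)-\gamma hx|\to0$. By \eqref{gap}, for large $N$ the function $s-h$ takes no value from $3+6\Z$ on $\Gamma_N$. Since $\Gamma_N$ is connected, there is an integer $m$ such that $|s-6m-h|<3$ on $\Gamma_N$. Up to a vertical translation, the embedding $(r,s-6m):\Gamma_N\to\R^2$ contradicts Lemma~\ref{rigid}.

H) Define a spiral
$$q:[-11,1]\times[0,\infty)\to\R^2-T,\qquad q(u,s)=p\Bigl(s,\frac1{10+s+u/3}\Bigr).$$
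If $q(u,s)=q(u',s')$, then $s-s'\in6\Z$ and $|s-s'|=|u-u'|/3\le4$. So $q$ is injective. Also $|q(u,s)-\gamma s|\to0$ uniformly in $u$ as $s\to\infty$.

For $t\in[N,N+1]$ define $G_t:\Gamma\to[-11,1]\times[0,\infty)$ using the translated homotopies from Lemma~\ref{soft}. Namely, $G_t$ equals $g_1$ on $\Gamma_M$ for $M<N$, equals $g_{t-N}$ on $\Gamma_N$, and equals $\psi$ on $\Gamma_M$ for $M>N$. Put $f_t=qG_t$ on $\Gamma$, and let $f_t$ be the inclusion on $T$. While $t$ stays in a bounded interval, $G_t=\psi$ outside a fixed compact subset of $\Gamma$. Since $|q\psi x-\gamma hx|\to0$ as $x\to\infty$, the homotopy $f_t$ is continuous on $X\times[1,\infty)$.

The $G_t$-images of different trees $\Gamma_M$ meet only at the images of the common ends of their spines. So for $t\ge N$ any preimage under $f_t$ containing more than one point lies in a single $\Gamma_M$ with $M\ge N$. On this preimage $h$ varies by at most $24/M$, and hence so does $\gamma h$. The diameter of $\Gamma_M$ in $\Gamma\cup\{\infty\}$ tends to $0$ as $M\to\infty$. This proves H).
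\end{proof}

\begin{proof}[Proof of \ref{conf}]
Take $X$ and $f_t$ from Theorem~\ref{cont}. Choose a continuous function $t:(0,\infty)\to[1,\infty)$ such that $f_{t(d)}$ is a $d$-map for each $d$. For $k\ge2$ the required map $C_k(X)\to C_k(\R^2)$ is
$$(x_1,\dots,x_k)\mapsto(f_{t(d)}x_1,\dots,f_{t(d)}x_k),\qquad\text{where }d=\min_{i\ne j}\operatorname{dist}(x_i,x_j).$$
For $k=2$ its composition with $(u,v)\mapsto(u-v)/|u-v|$ is an equivariant map $\widetilde X\to S^1$.
\end{proof}

\section{The van Kampen obstruction}

In this section we prove \ref{main}.U. We round $\varphi$ to a map into a square lattice for which the van Kampen obstruction vanishes exactly. Say that a map $\varphi:K\to\R^2$ has the {\it deleted product property} if some equivariant map $\widetilde K\to S^1$ is equivariantly homotopic to $\widetilde\varphi$ on the whole set $\{(x,y):\varphi x\ne\varphi y\}$.

Throughout the section $K$ is a tree with $n\ge1$ edges, and $\varphi:K\to\R^2$ is linear on each edge. We fix $\beta>b(\varphi)$ and put $R=400n\beta$.

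\begin{lemma}[Rounding Lemma]\label{round}
There is a map $\omega$ from $K$ to a square lattice graph in the plane which is simplicial for some subdivision of $K$, is $24R$-close to $\varphi$, and has the deleted product property.
\end{lemma}

\begin{proof}[Proof of \ref{main}.U]
For $K=I$ the map $\omega$ is approximable by embeddings by Theorem~\ref{minc}. So $a(\varphi)\le24R=9600n\beta$. Let $\beta$ tend to $b(\varphi)$.
\end{proof}

For the Rounding Lemma we need a grid whose vertices are far from the edges of $\varphi$ and whose edges are far from the vertices of $\varphi$. For $z\in\Z^2$ let $S_z$ be the square with center $10Rz$ and sides of length $R$ parallel to the axes.

\begin{lemma}\label{grid}
There are points $p_z\in S_z$, $z\in\Z^2$, such that
\begin{enumerate}
\item each $p_z$ is at distance more than $10\beta$ from $\varphi K$;
\item if $|z-z'|=1$, then the segment $p_zp_{z'}$ is at distance more than $\beta$ from the image of each vertex of $K$.
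\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \ref{grid}]
Consider independent uniformly distributed points $p_z\in S_z$. A strip of width $20\beta$ meets $S_z$ in a set of area at most $20\sqrt2\beta R$. So (1) fails for a given $z$ with probability at most $20\sqrt2n\beta/R<0.08$.

Let $z'=z+(1,0)$, and let $v$ be the image of a vertex. The line $p_zp_{z'}$ has slope at most $1/9$ in absolute value. So if it passes within $\beta$ of $v$, then its vertical distance from $v$ is at most $2\beta$. Fix the first coordinates of $p_z$ and $p_{z'}$, and denote the second ones by $\eta$ and $\eta'$. The height of the line at the first coordinate of $v$ is $\lambda\eta+(1-\lambda)\eta'$ for a fixed $\lambda\in\R$. One of the two coefficients is at least $1/2$. Hence the height falls into a given interval of length $4\beta$ with probability at most $8\beta/R$. The case $z'=z+(0,1)$ is symmetric. There are at most $2n$ vertices, so (2) fails for a given pair with probability at most $16n\beta/R=0.04$.

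Call a position of $p_z$ {\it bad for a neighbour $z'$} if, given this position, (2) fails for $z,z'$ with probability more than $1/5$. By the Markov inequality $p_z$ is bad for $z'$ with probability at most $1/5$. Note that $4/5+0.08<1$. So for each $z$ with even sum of coordinates we can fix $p_z$ which satisfies (1) and is bad for none of the four neighbours. After that, by the same inequality, for each $z$ with odd sum we can fix $p_z$ which satisfies (1), and satisfies (2) with all four neighbours.
\end{proof}

\begin{proof}[Proof of \ref{round}]
The segments $p_zp_{z'}$ from Lemma~\ref{grid} will be called {\it walls}. They divide the plane into convex quadrilaterals, called {\it rooms}. Each room contains one point of the form $10R(z+(\frac12,\frac12))$, its {\it center}. The room lies in the square with that center and with sides of length $11R$ parallel to the axes. Joining the centers of adjacent rooms by segments, we get a square lattice graph $G$.

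{\it Construction of $\omega$.} The {\it band} of a wall is its closed $\beta$-neighbourhood. Two walls with a common end form an angle greater than $\pi/3$. So different bands meet only within $2\beta$ of the points $p_z$. By (1) no point of $\varphi K$ lies in two bands, and by (2) no band contains the image of a vertex.

Thus each component of the preimage of a band lies inside an edge of $K$, and its image is the intersection of the band with a line. By (1) this image misses the two round ends of the band. So it is a segment which joins the two straight sides of the band and crosses the wall. We call such a component a {\it passage}. There are finitely many passages, and they are pairwise disjoint. Subdivide $K$ at their ends.

Delete the interiors of the passages. Each remaining component is mapped by $\varphi$ into one room, at distance at least $\beta$ from the walls. Let $\omega$ send this component to the center of the room. Extend $\omega$ linearly over the passages. The two ends of a passage are mapped by $\varphi$ into adjacent rooms, so $\omega:K\to G$ is simplicial.

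For a vertex or an edge $\sigma$ of the subdivision, let $D_\sigma$ be the interior of the union of the one or two rooms whose centers lie in $\omega\sigma$. It is an open disc of diameter less than $24R$. It contains $\omega\sigma$ and $\varphi\sigma$, and the distance from $\varphi\sigma$ to its boundary is at least $\beta$. In particular, $\omega$ is $24R$-close to $\varphi$.

There is a homotopy $\varphi_t$ from $\varphi$ to $\omega$ such that $\varphi_t\sigma\subset D_\sigma$ for each $\sigma$. Indeed, take the linear homotopy outside the interiors of the passages. It extends over each passage $\sigma$ because $D_\sigma$ is contractible.

{\it The deleted product property.} Put
$$Z=\{(x,y)\in K\times K:\omega x=\omega y\},\qquad U=(K\times K)-Z,\qquad U_0=\bigcup_{\omega\sigma\cap\omega\tau=\emptyset}\sigma\times\tau,$$
where $\sigma,\tau$ run through the vertices and edges of the subdivision. If $\omega\sigma\cap\omega\tau=\emptyset$, then $D_\sigma\cap D_\tau=\emptyset$. This has two consequences. First, $\widetilde\varphi_t$ is an equivariant homotopy from $\widetilde\varphi$ to $\widetilde\omega$ on $U_0$. Second, $|\varphi x-\varphi y|\ge2\beta$ on $U_0$. Since $\beta>b(\varphi)$, it follows that some equivariant map $F:\widetilde K\to S^1$ is equivariantly homotopic to $\widetilde\omega$ on $U_0$.

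It remains to note that $U$ equivariantly deformation retracts onto $U_0$. If $Z$ meets a square $\sigma\times\tau$, then it does so in a corner, a side, a diagonal or the whole square. In each case $(\sigma\times\tau)-Z$ deformation retracts onto $\partial(\sigma\times\tau)-Z$. After these retractions we are left with $U_0$ and some edges of $K\times K$ with one end removed. Retract each such edge onto its other end. All this can be done symmetrically under the exchange of factors. Hence $F$ is equivariantly homotopic to $\widetilde\omega$ on $U$.
\end{proof}

\section{Variations}

\begin{proof}[Proof of \ref{pairs}]
Identify $\R^2$ with $\mathbb C$. For $d<1$ we say that the point $(1-d)e^{2\pi i\theta}$ has {\it angle} $\theta\bmod1$ and {\it depth} $d$. The path $\varphi$ consists of four parts:
\begin{itemize}
\item the {\it first tail}, which is the segment from $2$ to $1$;
\item the {\it forward part} $e^{2\pi i\theta}$, where $\theta$ increases from $0$ to $1$;
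\item the {\it backward part} $e^{2\pi i\theta}$, where $\theta$ decreases from $1$ to $-3/2$;
\item the {\it second tail}, which is the segment from $-1$ to $-2$.
\end{itemize}
A homeomorphism of the plane and a change of parameter make $\varphi$ piecewise linear. They do not affect the properties in question.

Suppose that an embedding is sufficiently close to $\varphi$. Then it contains an arc which has its ends on the circle $|z|=3/2$, otherwise lies inside this circle, misses $0$, and makes approximately $3/2$ turns around $0$. The arc divides the disc $|z|\le3/2$ into two discs, one of which does not contain $0$. So it is homotopic in $\mathbb C-\{0\}$, with fixed ends, to an arc of the circle. Thus it makes less than one turn, a contradiction.

Now let $I_1,I_2\subset I$ be disjoint arcs, with $I_1$ preceding $I_2$. If the image of one of them misses the unit circle, then the two images are already disjoint. Otherwise the arcs are separated by a point $c$ of the forward or backward part. It suffices to disjoin the restrictions of $\varphi$ to $J_1=[0,c]$ and $J_2=[c,1]$, regarded as two separate paths.

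We leave the tails fixed and move each of the other points radially to depth $\varepsilon d$. Here $\varepsilon>0$ is arbitrarily small, and $d$ is a continuous function, chosen separately on $J_1$ and $J_2$, which vanishes where the tails are attached. On $J_2$ put $d=\theta+3/2$. Then all points of $J_2$ with angle $0$ have positive depth, so $J_2$ misses the first tail. For $J_1$ there are two cases.

1) $\theta(c)>-1/2$. Put $d=\theta$ on $J_1$. Outside the tails, at points of $J_1$ and $J_2$ with equal angles the values of $d$ differ by an element of $\Z+\frac12$. So these points are distinct. The points of $J_1$ with angle $1/2$ have $d=1/2$, so $J_1$ misses the second tail.

2) $\theta(c)\le-1/2$. Then $-3/2\le\theta\le-1/2$ and $0\le d\le1$ on $J_2$ outside the tail. On $J_1$ put $d=\max\{\theta,3\theta-1\}$ on the forward part and $d=2$ on the backward part. Then $J_1$ misses the second tail, and its backward part misses $J_2$. Consider the point of the forward part with parameter $\theta$. Outside the tail, a point of $J_2$ with the same angle has either $d=\theta-1/2$ or, only when $\theta\le1/2$, $d=\theta+1/2$. Neither value equals $\max\{\theta,3\theta-1\}$.

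In both cases the two perturbed paths have disjoint images.
\end{proof}

We end with maps of trees. The polygonal lines in \ref{main}.L have large diameter. For trees the same phenomenon occurs inside the unit disc, already for the trees without vertices of degree $>3$ mapped to a circle, cf.\ \cite[Theorem 1.5]{Sk03}.

\begin{proposition}\label{trees}
U) If $K$ is a tree with $n$ edges and $\varphi:K\to\R^2$ is linear on each edge, then $a(\varphi)\le10^4\,n\,b(\varphi)$.

L) For each $\varepsilon>0$ there is a map $\varphi$ from a tree without vertices of degree $>3$ to the unit circle such that $a(\varphi)\ge1$ and $b(\varphi)<\varepsilon$.
\end{proposition}

\begin{proof}[Proof of \ref{trees}]
U) The map $\omega$ from Lemma~\ref{round} has the deleted product property. So its van Kampen obstruction vanishes \cite[Proposition 3.2]{Sk03}. By \cite{FK}, a simplicial map of a tree to a plane graph whose van Kampen obstruction vanishes modulo $2$ is approximable by embeddings. Now argue as in the proof of \ref{main}.U. (This is the only place where we use \cite{FK}.)

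L) Define $\varphi=e^{\pi ih/3}:\Gamma_N\to\mathbb C$. Suppose that an embedding $f$ is at distance less than $1$ from $\varphi$. Then $\operatorname{Re}(f/\varphi)>0$. So $f=re^{\pi is/3}$ for some continuous functions $r>0$ and $s$ with $|s-h|<3/2$. The embedding $(r,s)$ contradicts Lemma~\ref{rigid}. Thus $a(\varphi)\ge1$.

The spiral $q(u,s)=e^{s+u/3}e^{\pi is/3}$ is injective on $[-11,1]\times\R$. The linear homotopy from $\varphi$ to $q\psi$ preserves arguments, so it identifies only points with equal images under $\varphi$. Follow it by the homotopy $qg_t$, where $g_t$ is given by Lemma~\ref{soft}. We get an $(8\pi/N)$-untangling of $\varphi$. Thus $b(\varphi)<\varepsilon$ for large $N$.
\end{proof}

\end{document}
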